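\documentclass[12pt]{amsart}
\usepackage{amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\id}{\operatorname{id}}

\title[Polyhedra as $k$-graphs]{Polyhedra as higher-rank graphs and the $K$-theory of twisted $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
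Kumjian, Pask and Sims identified the homology of a $k$-graph with that of its topological
realisation. We show that the topological realisations of $k$-graphs are, up to homeomorphism,
exactly the countable simplicial complexes of dimension at most $k$. This determines the range of
the homology theory, and solves the realisation problem for triangulable manifolds posed by
Kumjian, Pask, Sims and Whittaker. We then realise the $K$-theory of any finite $k$-dimensional
complex, twisted by any torsion class, as the $K$-theory of a twisted $k$-graph $C^*$-algebra.
Finally, we exhibit aperiodic $3$-graphs with two vertices which show that $K$-theory can depend
both on the twist and on the factorisation rules, and that the HK conjecture fails for $k$-graph
groupoids.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine which spaces, and hence which homology groups, arise from higher-rank
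graphs. Our starting point is the theorem of Kumjian, Pask and Sims \cite[Theorem~6.3]{KPS} that
the homology of a $k$-graph $\Lambda$ is the singular homology of its topological realisation
$X_\Lambda$. Our main result, Theorem~\ref{thm:main}, says that a nonempty space is homeomorphic to
the realisation of a $k$-graph if and only if it is a countable polyhedron of dimension at most
$k$. So the homology of $k$-graphs is precisely the homology of $k$-dimensional polyhedra. The
construction also yields a counterpart in $K$-theory, which relates the twisted $C^*$-algebras of
\cite{KPS} to the twisted $K$-theory of spaces.

Topological realisations were introduced by Kaliszewski, Kumjian, Quigg and Sims \cite{KKQS}, who
proved that $\Lambda$ and $X_\Lambda$ have the same fundamental group. Gillaspy and Wu \cite{GW}
showed that the homology of \cite{KPS} agrees with the homology of the category $\Lambda$, in all
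degrees and with arbitrary coefficients. The sphere, torus, projective plane and Klein bottle were
realised in \cite{KPS, KKQS}. Kumjian, Pask, Sims and Whittaker \cite{KPSW} then set out to realise
every triangulable $k$-manifold by a $k$-graph. They obtained all compact surfaces, all $k$-spheres
and finite wedges of $k$-spheres, and left the general problem open because the faces of their
model $k$-simplex could not be glued freely. We know of no later progress on it. We get around the
difficulty by regarding a $k$-simplex as a single $k$-cube, in such a way that each face of the
simplex is a union of faces of the cube.

The known results on $K$-theory have suggested that it sees little of this topology. A twist which
is the exponential of a real cocycle does not change $K$-theory \cite[Theorem~5.4]{KPS-K}, and
$K$-theory is invariant under homotopies of cocycles \cite{Gillaspy} and of product systems
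\cite{FGS}. The introduction of \cite{KPS-simple} raises the possibility that twisting never
changes $K$-theory, and the abstract of the arXiv version of \cite{FGS} states this for all
$k$-graphs. It is true for $k \le 2$, but we show that it is false for $k = 3$. Similarly, the
$K$-theory of a $2$-graph algebra depends only on the skeleton \cite{Evans}, and the possibility
that this holds in all ranks is discussed in \cite{FGS}. Farsi, Kumjian, Pask and Sims \cite{FKPS}
proved Matui's HK conjecture \cite{Matui} for the groupoids of $k$-graphs with $k \le 2$, and left
$k \ge 3$ open. The conjecture is known to fail for other groupoids \cite{Scarparo, Deeley}. We
settle these two questions negatively as well.

Section~\ref{sec:prelims} fixes notation. In Section~\ref{sec:polyhedra} we prove the main theorem
and compute the range of the homology theory. We also show that row-finite $k$-graphs with no
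sources already realise the homotopy types of all countable $k$-dimensional complexes. In
Section~\ref{sec:K} we associate to each finite complex $X$ of dimension at most $k$ a $k$-graph
whose twisted $C^*$-algebras have $K$-groups $K^{*+k}(X;\delta)$, where $\delta$ runs through the
torsion subgroup of $H^3(X,\ZZ)$ (Theorem~\ref{thm:K}). Section~\ref{sec:examples} contains the
counterexamples. In particular, a single pair of finite $3$-graphs deals with all three of the
questions above (Theorem~\ref{thm:example} and Corollary~\ref{cor:HK}).

\section{Preliminaries}\label{sec:prelims}

Throughout, $k \ge 1$. A \emph{$k$-graph} \cite{KP} is a nonempty countable category $\Lambda$ with
a functor $d : \Lambda \to \NN^k$ such that each $\lambda$ of degree $m+n$ factorises uniquely as
$\mu\nu$ with $d(\mu) = m$ and $d(\nu) = n$. We use the notation of \cite{KPS}. Thus $\Lambda^n =
d^{-1}(n)$, the sum of the coordinates of $d(\lambda)$ is $|\lambda|$, and $\lambda(m,n)$ is the
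segment of $\lambda$ between degrees $m$ and $n$. We call $\Lambda$ \emph{row-finite} if each
$v\Lambda^n = \{\lambda \in \Lambda^n : r(\lambda) = v\}$ is finite, and say that it has \emph{no
sources} if each $v\Lambda^n$ is nonempty. The $1$-graph with one vertex and $n$ edges is denoted
$B_n$.

Let $\1 = (1,\dots,1) \in \NN^k$ and $Q(\Lambda) = \{\lambda : d(\lambda) \le \1\}$. The
\emph{topological realisation} $X_\Lambda$ is the CW complex obtained from the cubes $\{\lambda\}
\times [0,d(\lambda)]$, for $\lambda \in Q(\Lambda)$, by identifying $(\lambda, m+t)$ with
$(\lambda(m,n), t)$ whenever $m \le n \le d(\lambda)$ and $t \in [0,n-m]$ (see \cite[\S3]{KKQS} and
\cite[Appendix~B]{KPS}). We have $H_*(\Lambda) \cong H_*(X_\Lambda)$ by \cite[Theorem~6.3]{KPS}.

We write $B\mathcal{C}$ for the classifying space of a small category $\mathcal{C}$. A poset $P$ is
regarded as a category with one morphism $(x,y)$ from $y$ to $x$ whenever $x \le y$, so that $BP$
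is the simplicial complex of chains in $P$. Order-preserving maps $f \le g$ between posets induce
homotopic maps of classifying spaces \cite[1.3]{Quillen}.

A \emph{cocycle} on $\Lambda$ is a $\TT$-valued function $c$ on composable pairs, equal to $1$ when
either argument is a vertex, such that $c(\mu,\nu)c(\lambda,\mu\nu) =
c(\lambda,\mu)c(\lambda\mu,\nu)$. Suppose that $\Lambda$ is row-finite with no sources. Then
$C^*(\Lambda,c)$ is the universal $C^*$-algebra generated by elements $s_\lambda$ such that the
$p_v := s_v$, for $v \in \Lambda^0$, are mutually orthogonal projections and
\begin{equation}\label{eq:CK}
s_\mu s_\nu = c(\mu,\nu)s_{\mu\nu}, \qquad s_\lambda^* s_\lambda = p_{s(\lambda)}, \qquad
p_v = \sum_{\lambda \in v\Lambda^n} s_\lambda s_\lambda^*.
\end{equation}
We write $C^*(\Lambda)$ when $c = 1$. By the gauge-invariant uniqueness theorem
\cite[Corollary~7.7]{KPS-tw}, a homomorphism out of $C^*(\Lambda,c)$ is injective if it kills no
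$p_v$ and intertwines the gauge action $s_\lambda \mapsto z^{d(\lambda)}s_\lambda$ with an action
of $\TT^k$.

The twisted algebras $C^*_\phi(\Lambda)$ of \cite[Definitions 7.4 and~7.5]{KPS} use a cubical
$2$-cocycle $\phi$, which is a function on the squares of $\Lambda$. They are generated by vertices
and edges, with the first relation in \eqref{eq:CK} replaced by $s_{\nu'}s_{\mu'} =
\phi(\mu\nu)s_\mu s_\nu$ for each square $\mu\nu = \nu'\mu'$ in which $d(\mu) = d(\mu') = e_i$,
$d(\nu) = d(\nu') = e_j$ and $i < j$. The two constructions give the same class of algebras
\cite[\S\S4--5]{KPS-tw}, and $\phi = 1$ gives $C^*(\Lambda)$ \cite[Proposition~7.6]{KPS}.

By a \emph{bootstrap algebra} we mean a separable nuclear $C^*$-algebra satisfying the Universal
Coefficient Theorem. The algebras $C^*(\Lambda)$ are examples \cite[Theorem~5.5]{KP}. A
\emph{$K$-equivalence} is a homomorphism which induces isomorphisms of $K_0$ and $K_1$. Between
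bootstrap algebras these are $KK$-equivalences, so they are preserved by tensor products
\cite[\S23]{Blackadar}. For a finite complex $X$ and $\delta \in H^3(X,\ZZ)$, the twisted $K$-group
$K^j(X;\delta)$ is $K_j$ of any separable continuous-trace algebra with spectrum $X$ and
Dixmier--Douady class $\delta$ \cite{Rosenberg}. Here $j$ is read modulo $2$.

\section{The topological realisations of \texorpdfstring{$k$}{k}-graphs}\label{sec:polyhedra}

In this section we prove our main theorem and draw its consequences for homology. Simplicial
complexes are nonempty and carry the weak topology.

\begin{thm}\label{thm:main}
A space is homeomorphic to $X_\Lambda$ for some $k$-graph $\Lambda$ if and only if it is
homeomorphic to a countable simplicial complex $X$ of dimension at most $k$. Given $X$, we may take
$\Lambda$ to be a poset, which is finite if $X$ is finite and row-finite if $X$ is locally finite.
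\end{thm}

Both implications use the following comparison of $X_\Lambda$ with $B\Lambda$. Its consequences for
fundamental groups and homology are known \cite{KKQS, GW}. The filtration of a nerve by intervals
which we use is borrowed from the study of monoid algebras \cite{PRS}.

\begin{prop}\label{prop:nerve}
Let $\Lambda$ be a $k$-graph. Then $X_\Lambda$ is naturally homeomorphic to a subcomplex of the
$\Delta$-complex $B\Lambda$. This subcomplex is a strong deformation retract of $B\Lambda$, and is
all of $B\Lambda$ if $Q(\Lambda) = \Lambda$.
\end{prop}
\begin{proof}
The nondegenerate simplices of the nerve are the vertices and the composable strings
$(\lambda_1,\dots,\lambda_r)$ of morphisms of nonzero degree. Their faces are nondegenerate, so
$B\Lambda$ is a $\Delta$-complex. Call $\lambda_1\cdots\lambda_r$ the \emph{product} of the
simplex; a vertex is its own product.

For $\lambda \in \Lambda$ let $O_\lambda$ be the poset $\{n \in \NN^k : n \le d(\lambda)\}$. The
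functor $(m,n) \mapsto \lambda(m,n)$ induces a map $BO_\lambda \to B\Lambda$. By the factorisation
property, it takes the chains containing both $0$ and $d(\lambda)$ bijectively to the simplices
with product $\lambda$. The other chains form a subcomplex $\partial_\lambda$, and go to simplices
whose products are proper segments of $\lambda$. So $B\Lambda$ is built by attaching $BO_\lambda$
along $\partial_\lambda$ for each $\lambda$, in order of increasing $|\lambda|$.

If $\lambda \in Q(\Lambda)$, then $BO_\lambda$ is the standard triangulation of the cube
$[0,d(\lambda)]$, its boundary is $\partial_\lambda$, and the attaching map is the one which
defines $X_\Lambda$. Hence the simplices with product in $Q(\Lambda)$ form a subcomplex $Y$
naturally homeomorphic to $X_\Lambda$.

If $\lambda \notin Q(\Lambda)$, let $O'_\lambda = O_\lambda \setminus \{0,d(\lambda)\}$. This poset
contains $d(\lambda) \wedge \1$ and is closed under $n \mapsto n \wedge \1$. The inequalities $n
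\ge n \wedge \1 \le d(\lambda) \wedge \1$ show that $BO'_\lambda$ is contractible. Hence so is its
suspension $\partial_\lambda$. Since $BO_\lambda$ is a cone, it strongly deformation retracts onto
$\partial_\lambda$. Now let $Y_j$ consist of $Y$ and all simplices whose product $\lambda$ has
$|\lambda| \le j$. We have shown that each inclusion $Y_{j-1} \subseteq Y_j$ is a homotopy
equivalence. Since $Y_0 = Y$ and $\bigcup_j Y_j = B\Lambda$, the inclusion $Y \subseteq B\Lambda$
is a weak equivalence, and Whitehead's theorem \cite[Theorem~4.5]{Hatcher} completes the proof.
\end{proof}

Order $\{0,1,*\}$ by $0 < *$ and $1 < *$, and let $\Ff = \{0,1,*\}^k$. Reading $*$ as the interval
$[0,1]$, we identify $\Ff$ with the poset of nonempty faces of $[0,1]^k$.

\begin{dfn}
A \emph{folded poset} is a nonempty countable poset $P$ with an order-preserving map $p : P \to
\Ff$ which restricts to an order isomorphism $P_{\le F} \to \Ff_{\le p(F)}$ for each $F \in P$. It
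is \emph{pure} if every element lies below some $G$ with $p(G) = (*,\dots,*)$.
\end{dfn}

\begin{lem}\label{lem:folded}
Every folded poset $P$ is a $k$-graph with $X_P \cong BP$.
\end{lem}
\begin{proof}
Let $n(F) \in \{0,1\}^k$ be the indicator of $\{i : p(F)_i = *\}$, and put $d(F,G) = n(G) - n(F)$.
This is a functor to $\NN^k$. If $F \le G$, then $p$ identifies the interval $[F,G]$ with
$[p(F),p(G)]$, so $n$ is a bijection of $[F,G]$ onto $\{m \in \NN^k : n(F) \le m \le n(G)\}$. This
is the factorisation property. Since $Q(P) = P$, Proposition~\ref{prop:nerve} gives $X_P \cong BP$.
\end{proof}

The next proof uses the familiar description of a cube as the cone on a subdivided simplex (see
\cite[\S2.9]{BP}).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:nerve}, $X_\Lambda$ is a countable $\Delta$-complex of dimension at most
$k$. Its second barycentric subdivision is a simplicial complex.

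Conversely, fix $X$ and let $X'$ be its barycentric subdivision. Let $\Delta \subseteq \RR^k$ be
the simplex with vertices $e_0 := 0, e_1,\dots,e_k$. Sending the barycentre of each $i$-simplex of
$X$ to $e_i$ defines a simplicial map $\kappa : X' \to \Delta$ which is injective on each closed
simplex. Define a homeomorphism $h : \Delta \to [0,1]^k$ by
\[
h(0) = 0 \qquad\text{and}\qquad h(t) = \frac{\|t\|_1}{\|t\|_\infty}\,t \quad\text{for } t \ne 0.
\]
A face of $\Delta$ is defined by some of the equations $t_i = 0$, possibly together with $\|t\|_1 =
1$. Its image under $h$ is defined by the same equations with $\|t\|_\infty$ in place of $\|t\|_1$.
So $f := h \circ \kappa$ maps each closed simplex of $X'$ homeomorphically onto a union of faces of
$[0,1]^k$.

Let $P$ consist of the sets $F \subseteq X$ such that $F$ lies in a closed simplex of $X'$ and
$f(F) \in \Ff$. Order $P$ by inclusion and put $p(F) = f(F)$. Since $f$ maps $F$ homeomorphically
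onto $p(F)$, the elements of $P$ below $F$ correspond to the faces of $p(F)$. Each simplex contains
finitely many elements of $P$. So $P$ is a folded poset, which is finite if $X$ is finite. If $X$
is locally finite, then each $P_{\ge F}$ is finite, so $P$ is row-finite.

We claim that $P$ is the set of closed cells of a regular CW structure on $X$. Fix $\xi \in X$. Let
$\sigma$ be the smallest closed simplex of $X'$ containing $\xi$, and let $q$ be the smallest face
of $[0,1]^k$ containing $f(\xi)$. Since $f(\sigma)$ is a union of faces, it contains $q$. So
\[
F_\xi := \sigma \cap f^{-1}(q)
\]
belongs to $P$. Suppose that $\xi \in F \in P$, and that $F$ lies in the closed simplex $\tau$.
Then $\sigma \subseteq \tau$ and $q \subseteq p(F)$. Since $f$ is injective on $\tau$, we obtain
$F_\xi \subseteq F$, with equality exactly when $f(\xi)$ is in the relative interior of $p(F)$. So
the relative interiors of the cubes $F \in P$ partition $X$. The boundary of each cube is a finite
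union of smaller ones. Each cube lies in a simplex and each simplex is a finite union of cubes, so
the two weak topologies agree. This proves the claim.

A regular CW complex is homeomorphic to the complex of chains in its face poset \cite{Bjorner}.
Thus there is a homeomorphism $BP \to X$ which carries $BP_{\le F}$ onto $F$ for each $F$. By
Lemma~\ref{lem:folded}, $P$ is a $k$-graph with $X_P \cong X$.
\end{proof}

\begin{cor}
Every second-countable triangulable $k$-manifold, with or without boundary, is homeomorphic to the
topological realisation of a $k$-graph.
\end{cor}

\begin{rmk}\label{rmk:pure}
If every simplex of $X$ lies in a $k$-simplex, then the poset $P$ above is pure. This can always be
arranged by enlarging each maximal simplex of smaller dimension to a $k$-simplex, using new
vertices. The enlarged complex deformation retracts onto $X$, and is finite or locally finite
whenever $X$ is.
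\end{rmk}

Folded posets have sources. The following construction removes them, and will also provide the
$k$-graphs of Section~\ref{sec:K}.

\begin{dfn}\label{dfn:PE}
A \emph{labelling} of a $1$-graph $E$ is a map $t : E^0 \to \{0,1,*\}$ such that $t(r(e)) \le
t(s(e))$ for every edge $e$. Write $E^{\times k}$ for the cartesian product of $k$ copies of $E$,
and apply $t$ coordinatewise to its vertices. For a folded poset $P$, let
\[
P[E] = \{(\lambda,x,y) : \lambda \in E^{\times k},\ x \le y \text{ in } P,\
t(r(\lambda)) = p(x),\ t(s(\lambda)) = p(y)\}.
\]
This is a subcategory of $E^{\times k} \times P$, and we put $d(\lambda,x,y) = d(\lambda)$. Its
vertices are the pairs $(v,x)$ with $t(v) = p(x)$. Let $\rho : P[E] \to P$ be the projection
functor.
\end{dfn}

\begin{lem}\label{lem:PE}
The category $P[E]$ is a $k$-graph. If $E$ is row-finite with no sources, $P$ is pure, and each
$P_{\ge x}$ is finite, then $P[E]$ is row-finite with no sources.
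\end{lem}
\begin{proof}
Given $(\mu\nu,x,z) \in P[E]$, there is a unique $y \in [x,z]$ with $p(y) = t(s(\mu))$. So the
factorisation property passes from $E^{\times k}$ to $P[E]$. Under the stated hypotheses,
row-finiteness is clear. Given a vertex $(v,x)$ and $n \in \NN^k$, choose $\lambda \in v(E^{\times
k})^n$ and $G \ge x$ with $p(G) = (*,\dots,*)$. The element $y \le G$ with $p(y) = t(s(\lambda))$
satisfies $x \le y$, so $(\lambda,x,y)$ has range $(v,x)$ and degree $n$.
\end{proof}

\begin{cor}\label{cor:homotopy}
Every nonempty countable CW complex of dimension at most $k$ is homotopy equivalent to $X_\Lambda$
for a row-finite $k$-graph $\Lambda$ with no sources.
\end{cor}
\begin{proof}
Such a complex is homotopy equivalent to a countable locally finite simplicial complex $X$ of
dimension at most $k$ \cite[Theorem~13]{Whitehead}. By Remark~\ref{rmk:pure} we may assume that its
folded poset $P$ is pure. Let $E$ be the $1$-graph given by the poset $v^0, v^1 < w_0 < w_1 <
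\cdots$, whose edges are the covering relations, and put $t(v^\ell) = \ell$ and $t(w_n) = *$. Then
$\Lambda = P[E]$ is a poset, and is row-finite with no sources. Sending $0,1,*$ to $v^0,v^1,w_0$
induces an order-preserving map $\iota : P \to \Lambda$ with $\rho\iota = \id$ and $\iota\rho \le
\id$. So Proposition~\ref{prop:nerve} gives $X_\Lambda \simeq B\Lambda \simeq BP \cong X$.
\end{proof}

\begin{cor}\label{cor:range}
A sequence $(A_r)_{r \ge 0}$ of abelian groups is the homology of a $k$-graph if and only if each
$A_r$ is countable, $A_0$ is free and nonzero, $A_k$ is free, and $A_r = 0$ for $r > k$. The
$k$-graph may be taken to be row-finite with no sources.
\end{cor}
\begin{proof}
The conditions are necessary because $H_*(\Lambda) \cong H_*(X_\Lambda)$. Conversely, take the
wedge of countable Moore spaces $M(A_r,r)$ of dimension at most $r+1$ for $1 \le r < k$ and of one
$k$-sphere for each basis element of $A_k$. Add isolated points to obtain $A_0$, and apply
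Corollary~\ref{cor:homotopy}.
\end{proof}

\section{Connection with twisted \texorpdfstring{$K$}{K}-theory}\label{sec:K}

In this section we choose the graph $E$ of Definition~\ref{dfn:PE} so that the twisted
$C^*$-algebras of $P[E]$ have the twisted $K$-theory of $X_P$.

\begin{thm}\label{thm:K}
Let $X$ be a finite simplicial complex of dimension at most $k$. There is a row-finite $k$-graph
$\Lambda$ with no sources such that $X$ is a retract of $X_\Lambda$ and $K_j(C^*(\Lambda)) \cong
K^{j+k}(X)$ for $j = 0,1$. Moreover, for each torsion class $\delta \in H^3(X,\ZZ)$ there is a
cocycle $c$ on $\Lambda$ such that
\[
K_j(C^*(\Lambda,c)) \cong K^{j+k}(X;\delta) \qquad\text{for } j = 0,1.
\]
\end{thm}

The idea is to assemble a $C^*$-algebra from one tensor product for each cube of $X$, and then to
vary the tensor factor. Pullback descriptions of $k$-graph algebras appear in \cite[\S3]{KPSW}, and
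our use of matrices to encode a cocycle is in the spirit of \cite{RT}.

By Remark~\ref{rmk:pure} and homotopy invariance of twisted $K$-theory, we may assume that the
finite folded poset $P$ built from $X$ in the proof of Theorem~\ref{thm:main} is pure. Fix a
cocycle $c$ on $P$, and write $c(x,y,z)$ for $c((x,y),(y,z))$. Thus
\begin{equation}\label{eq:cocycle}
c(y,z,w)c(x,y,w) = c(x,y,z)c(x,z,w) \qquad\text{for } x \le y \le z \le w.
\end{equation}
For $F \in P$ let $M_F$ be the matrix algebra with matrix units $\theta_{x,y}$ indexed by $x,y \le
F$. For $F \le G$ define an injective homomorphism $j_{GF} : M_F \to M_G$ by
\[
j_{GF}(\theta_{x,y}) = c(x,F,G)\overline{c(y,F,G)}\,\theta_{x,y}.
\]
For $x \le y \le F$ put $T^F_{xy} = c(x,y,F)\theta_{x,y}$. Each of the following identities is a
direct consequence of \eqref{eq:cocycle}:
\begin{equation}\label{eq:T}
j_{HG}\,j_{GF} = j_{HF}, \qquad j_{GF}(T^F_{xy}) = T^G_{xy}, \qquad
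T^F_{xy}T^F_{yz} = c(x,y,z)T^F_{xz}.
\end{equation}

\begin{dfn}
A \emph{cylinder} $A$ consists of bootstrap algebras $A_*, A_0, A_1$ and a surjective homomorphism
$(\pi_0,\pi_1) : A_* \to A_0 \oplus A_1$. An \emph{equivalence} of cylinders is a triple of
$K$-equivalences which intertwines the maps $\pi_\ell$.

Let $J_*$ be the kernel of $(\pi_0,\pi_1)$, and let $J_\ell = A_\ell$ for $\ell = 0,1$. For $q \in
\Ff$ put $A_q = \bigotimes_i A_{q_i}$ and $J_q = \bigotimes_i J_{q_i}$. For $q' \le q$, the maps
$\pi_\ell$ induce $\pi_{q'q} : A_q \to A_{q'}$. We abbreviate $A_{p(F)}$, $J_{p(F)}$ and
$\pi_{p(F)p(G)}$ to $A_F$, $J_F$ and $\pi_{FG}$. For a downward closed set $P' \subseteq P$, define
\begin{align*}
A(P',c) = \Big\{(a_F) \in \bigoplus_{F \in P'} A_F \otimes M_F :{}&
(\pi_{FG} \otimes \id)(a_G) = (\id \otimes j_{GF})(a_F)\\[-8pt]
&\text{whenever } F \le G \text{ in } P'\Big\}.
\end{align*}
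\end{dfn}

\begin{lem}\label{lem:exact}
Let $A$ be a cylinder, let $P' \subseteq P$ be downward closed, and let $G$ be maximal in $P'$.
Then restriction gives an exact sequence
\[
0 \to J_G \otimes M_G \to A(P',c) \to A(P' \setminus \{G\},c) \to 0.
\]
Each equivalence $A \to A'$ of cylinders induces a $K$-equivalence $A(P,c) \to A'(P,c)$.
\end{lem}
\begin{proof}
By the Choi--Effros lifting theorem, $(\pi_0,\pi_1)$ has a completely positive right inverse. This
gives a linear decomposition $A_* \cong J_* \oplus J_0 \oplus J_1$, with completely bounded
inclusions and projections, in which $\pi_\ell$ is the projection onto $J_\ell$. Taking tensor
products, we obtain linear decompositions $A_q \cong \bigoplus_{q' \le q} J_{q'}$ in which the maps
$\pi_{q'q}$ are coordinate projections. It follows that every family $(b_{q'})_{q' < q}$ which is
compatible with these maps is the image of an element of $A_q$, and that this element is unique
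modulo $J_q$.

Now fix $(a_F) \in A(P' \setminus \{G\},c)$. By \eqref{eq:T}, the elements $(\id \otimes
j_{GF})(a_F) \in A_F \otimes M_G$, for $F < G$, form a compatible family. Since $P_{<G} \cong
\Ff_{<p(G)}$, they lift to some $a_G \in A_G \otimes M_G$, which is unique modulo $J_G \otimes
M_G$. This proves exactness.

An equivalence induces a $K$-equivalence $J_* \to J'_*$ by the Five Lemma, and hence
$K$-equivalences $J_G \to J'_G$. The last statement follows from the Five Lemma by induction on
$|P'|$.
\end{proof}

Let $\Ii$ be the cylinder $C([0,1]) \to \CC \oplus \CC$ given by evaluation at the endpoints. Since
$X \cong BP$, the cocycle $c$ is a simplicial $2$-cocycle and defines a class $[c] \in H^2(X,\TT)$.

\begin{lem}\label{lem:DD}
The algebra $\Ii(P,c)$ has continuous trace and spectrum $X$. Up to a sign convention, its
Dixmier--Douady class is the image of $[c]$ under the Bockstein map $H^2(X,\TT) \to H^3(X,\ZZ)$.
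\end{lem}
\begin{proof}
The homeomorphisms $f : F \to p(F)$ identify $\Ii_F$ with $C(F)$, and the $\pi_{FG}$ with
restriction maps. For $a \in \Ii(P,c)$ and $\xi \in X$ put $a(\xi) = a_{F_\xi}(\xi) \in M_{F_\xi}$.
If $\xi \in G$, then $a_G(\xi) = j_{GF_\xi}(a(\xi))$. So $\|a(\xi)\|$ and $\operatorname{Tr}
a(\xi)$ are continuous on each cube, and hence on $X$. By Lemma~\ref{lem:exact}, each continuous
function $F \to M_F$ which vanishes on the boundary of $F$ is the $F$-component of some $a$. So
each evaluation map is surjective. Thus the $C(X)$-algebra $\Ii(P,c)$ is the algebra of sections of
a continuous field with fibres $M_{F_\xi}$, and it has continuous trace.

Let $V_y$ be the open star of the vertex $y$ in $BP \cong X$. A cube $F$ meets $V_y$ only if $y \le
F$. For $x \le y$ and $\xi \in V_y$ put $\tau_{xy}(\xi) = T^{F_\xi}_{xy}$. By \eqref{eq:T}, we have
$g\tau_{xy} \in \Ii(P,c)$ for all $g \in C_0(V_y)$, so $\tau_{xy}$ is a continuous section over
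$V_y$. Two stars meet only if their vertices are comparable. The sections $\tau_{yy}$ are rank-one
projections. On $V_x \cap V_y$, the section $\tau_{xy}$ is a partial isometry from $\tau_{yy}$ to
$\tau_{xx}$, and on triple intersections $\tau_{xy}\tau_{yz} = c(x,y,z)\tau_{xz}$. By definition
\cite[Chapter~5]{RW}, the Dixmier--Douady class is therefore the image in $H^3(X,\ZZ)$ of the
constant \v{C}ech cocycle $c$. The nerve of the cover $\{V_y\}$ is $BP$, so this \v{C}ech cocycle
represents $[c]$.
\end{proof}

\begin{lem}\label{lem:zigzag}
Let $A$ be a cylinder in which $\pi_0$ and $\pi_1$ are $K$-equivalences, $K_0(A_*) = 0$ and
$K_1(A_*) \cong \ZZ$. Then $K_j(A(P,c)) \cong K_{j+k}(\Ii(P,c))$.
\end{lem}
\begin{proof}
Let $S = C_0(\RR)$. A unitary which generates $K_1(A_*)$ determines a $K$-equivalence $\psi : S \to
M_n(A_*)$ for some $n$. The corner inclusion $A \to M_n(A)$ is an equivalence of cylinders, so by
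Lemma~\ref{lem:exact} we may assume that $n = 1$. Define a cylinder $A'$ by $A'_\ell = A_\ell$ and
\[
A'_* = \{(g_0,a,g_1) : a \in A_*,\ g_\ell \in C([0,1],A_\ell),\ g_\ell(1) = \pi_\ell(a)\},
\]
with $\pi'_\ell(g_0,a,g_1) = g_\ell(0)$. The projection $A'_* \to A_*$ is a homotopy equivalence,
and its homotopy inverse, given by constant paths, defines an equivalence $A \to A'$. Next send $g
\in C([0,1],S)$ to $(g_0,\psi(g(1/2)),g_1)$, where
\[
g_0(u) = \pi_0\psi(g(u/2)) \qquad\text{and}\qquad g_1(u) = \pi_1\psi(g(1-u/2)).
\]
Together with the maps $\pi_\ell\psi$, this defines an equivalence $S \otimes \Ii \to A'$. Since
$(S \otimes \Ii)(P,c) \cong S^{\otimes k} \otimes \Ii(P,c)$, the result follows from
Lemma~\ref{lem:exact}.
\end{proof}

For the rest of the section, $E$ is the $1$-graph with vertices $v^0_n$, $v^1_n$ and $w_n$ for $n
\in \NN$, whose edges are one loop at each $v^\ell_n$ together with
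\[
\cdots \to w_2 \to w_1 \to w_0 \qquad\text{and}\qquad
w_0 \to v^\ell_0 \to v^\ell_1 \to v^\ell_2 \to \cdots \quad (\ell = 0,1).
\]
It is row-finite with no sources. We label it by $t(v^\ell_n) = \ell$ and $t(w_n) = *$. Let $E_* =
E$, and let $E_\ell$ be the subgraph on $t^{-1}(\ell)$.

Recall from \cite[Theorem~4.1]{BPRS} that a saturated hereditary set of vertices generates an ideal
spanned by the $s_\mu s_\nu^*$ whose common source lies in the set. This ideal is Morita equivalent
to the algebra of the subgraph on the set, and the quotient is the algebra of the subgraph on its
complement. Applying this to $t^{-1}(*)$, we obtain a cylinder $A$ given by $C^*(E) \to C^*(E_0)
\oplus C^*(E_1)$.

\begin{lem}\label{lem:E}
This cylinder satisfies the hypotheses of Lemma~\ref{lem:zigzag}.
\end{lem}
\begin{proof}
For a row-finite graph with no sources, $K_0$ and $K_1$ are the cokernel and kernel of the map $v
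\mapsto v - \sum_{r(e) = v} s(e)$ on the free abelian group on the vertices
\cite[Theorem~3.2]{RS}. For $E_\ell$ this map sends $v^\ell_0 \mapsto 0$ and $v^\ell_{n+1} \mapsto
-v^\ell_n$. So $K_0(A_\ell) = 0$ and $K_1(A_\ell) \cong \ZZ$. The kernel of $\pi_{1-\ell}$ is Morita
equivalent to the algebra of the subgraph on $t^{-1}(\{\ell,*\})$. There the map is
\[
v^\ell_{n+1} \mapsto -v^\ell_n, \qquad v^\ell_0 \mapsto -w_0, \qquad w_n \mapsto w_n - w_{n+1},
\]
which is bijective. So $\ker\pi_{1-\ell}$ has trivial $K$-theory, and $\pi_{1-\ell}$ is a
$K$-equivalence.
\end{proof}

\begin{prop}\label{prop:Theta}
Let $\Lambda = P[E]$. There is a $K$-equivalence $\Theta : C^*(\Lambda,\rho^*c) \to A(P,c)$.
\end{prop}
\begin{proof}
For $q \in \Ff$ let $E_q = \prod_i E_{q_i}$; this is the set of $\lambda \in E^{\times k}$ with
$t(s(\lambda)) \le q$. We have $A_q = C^*(E_q)$ by \cite[Corollary~3.5]{KP}. The map $\pi_{q'q}$
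sends $s_\lambda$ to $s_\lambda$ if $\lambda \in E_{q'}$, and to $0$ otherwise. The ideal $J_q$ is
the closed span of the $s_\mu s_\nu^*$ with $s(\mu) = s(\nu) \in t^{-1}(q)$. Define
\[
\Theta(s_{(\lambda,x,y)})_F =
\begin{cases} s_\lambda \otimes T^F_{xy} & \text{if } y \le F,\\ 0 & \text{otherwise.} \end{cases}
\]
If $y, F \le G$, then $y \le F$ if and only if $p(y) \le p(F)$. This and \eqref{eq:T} show that
these families belong to $A(P,c)$.

We check \eqref{eq:CK} in the $F$-component. The map $(\lambda,x,y) \mapsto \lambda$ is an
isomorphism of the subgraph $\{(\lambda,x,y) \in \Lambda : y \le F\}$ onto $E_{p(F)}$. A path lies
in this subgraph exactly when its source does, and then so does its range. Paths outside the
subgraph are sent to $0$. So the relations follow from those of $C^*(E_{p(F)})$, from the last
identity in \eqref{eq:T}, and from the fact that $T^F_{xy}$ is a partial isometry from $T^F_{yy} =
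\theta_{y,y}$ to $\theta_{x,x}$. Thus $\Theta$ is a homomorphism. The gauge actions on the $A_F$
induce an action on $A(P,c)$ for which $\Theta$ is equivariant, and $\Theta(p_{(v,x)})_x \ne 0$. So
$\Theta$ is injective.

For downward closed $P' \subseteq P$, let $D(P')$ be the image of $C^*(\Lambda,\rho^*c)$ in
$A(P',c)$. It suffices to show, by induction on $|P'|$, that the inclusion $D(P') \subseteq
A(P',c)$ is a $K$-equivalence. Both algebras are zero when $P'$ is empty. Otherwise let $G$ be
maximal in $P'$. Restriction maps $D(P')$ onto $D(P' \setminus \{G\})$, with kernel $N = D(P') \cap
(J_G \otimes M_G)$. Consider the multiplier projection
\[
e = \sum_{x \le G}\ \sum_{t(v) = p(x)} p_v \otimes \theta_{x,x}
\]
of $A_G \otimes M_G$. The $G$-component of each generator lies in the corner defined by $e$, so $N
\subseteq e(J_G \otimes M_G)e$. Conversely, $e(J_G \otimes M_G)e$ is spanned by the elements $s_\mu
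s_\nu^* \otimes \theta_{x,y}$ with $s(\mu) = s(\nu) \in t^{-1}(p(G))$, $t(r(\mu)) = p(x)$ and
$t(r(\nu)) = p(y)$. Such an element is the $G$-component of $\Theta(s_{(\mu,x,G)}s^*_{(\nu,y,G)})$,
whose other components in $P'$ vanish because $G$ is maximal. Hence $N = e(J_G \otimes M_G)e$. This
corner contains $p_v \otimes \theta_{G,G}$ whenever $t(v) = p(G)$, so it is full, and its inclusion
is a $K$-equivalence. Lemma~\ref{lem:exact} and the Five Lemma complete the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
By Lemma~\ref{lem:PE}, $\Lambda = P[E]$ is row-finite with no sources. The subgraph $v^0_0
\leftarrow w_0 \to v^1_0$ of $E$ determines a $k$-graph morphism $\iota : P \to \Lambda$ with
$\rho\iota = \id$. By Proposition~\ref{prop:nerve}, the composite $X_P \to X_\Lambda \subseteq
B\Lambda \to BP = X_P$ is the identity. So $X$ is a retract of $X_\Lambda$.

A torsion class $\delta$ vanishes in $H^3(X,\RR)$, so $\delta$ and $-\delta$ lie in the image of
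the Bockstein map. By Lemma~\ref{lem:DD} there is a cocycle $c$ on $P$ for which $\Ii(P,c)$ has
Dixmier--Douady class $\delta$, and we can take $c = 1$ if $\delta = 0$.
Proposition~\ref{prop:Theta} and Lemmas \ref{lem:zigzag}~and~\ref{lem:E} now give
\[
K_j(C^*(\Lambda,\rho^*c)) \cong K_j(A(P,c)) \cong K_{j+k}(\Ii(P,c)) = K^{j+k}(X;\delta). \qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}

In this section we show that the $K$-theory of a $3$-graph algebra can depend on the twist and on
the factorisation rules. The first example comes straight from Theorem~\ref{thm:K}.

\begin{example}
Fix $n \ge 2$, and let $X$ be a finite $3$-dimensional simplicial complex homotopy equivalent to
$S^2$ with a $3$-cell attached by a map of degree $n$. Its nonzero integral cohomology groups are
$H^0 = \ZZ$ and $H^3 = \ZZ/n\ZZ$. In the twisted Atiyah--Hirzebruch spectral sequence, the
differential $H^0 \to H^3$ sends $1$ to $\pm\delta$ \cite{Rosenberg}. So $K^1(X;\delta) \cong
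H^3/\ZZ\delta$. Taking $\delta$ to be a generator, we obtain a $3$-graph $\Lambda$ and a cocycle
$c$ with
\[
K_0(C^*(\Lambda)) \cong \ZZ/n\ZZ \qquad\text{and}\qquad K_0(C^*(\Lambda,c)) = 0.
\]
\end{example}

That $3$-graph is infinite and its $C^*$-algebra is not simple. We now give a finite example with
simple $C^*$-algebra. It is built around the Klein bottle of \cite[Example~5.1]{KPS}, and the
computation is independent of Section~\ref{sec:K}.

Let $L$ be the $1$-graph with vertices $u$ and $v$, one loop at each vertex, two edges from $u$ to
$v$, and two edges from $v$ to $u$. Let $\alpha$ be the automorphism which fixes the vertices and
loops and interchanges the edges in each parallel pair. Put $\varepsilon(u) = 0$ and
$\varepsilon(v) = 1$. Let $\omega : L \to \ZZ/2\ZZ$ be a functor which vanishes on the two loops
and takes both values on each parallel pair. Then
\begin{equation}\label{eq:omega}
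\omega(\alpha(\lambda)) = \omega(\lambda) + \varepsilon(r(\lambda)) + \varepsilon(s(\lambda))
\qquad\text{for all } \lambda \in L.
\end{equation}
Let $\Sigma$ be the $2$-graph with underlying set $L \times B_3$ and composition
\[
(\lambda,a)(\mu,a') = (\lambda\,\alpha^{|a|}(\mu),\ aa').
\]
By \eqref{eq:omega}, the formula $\omega(\lambda,a) = \omega(\lambda) + |a|\varepsilon(s(\lambda))$
extends $\omega$ to a functor on $\Sigma$. Take another copy of $B_3$, with edges $b_1,b_2,b_3$,
and let $\tau$ be its automorphism which interchanges $b_2$ and $b_3$. Let $\Gamma$ be the
cartesian product $\Sigma \times B_3$, and let $\Lambda$ be the same set with the composition
\[
(\sigma,b)(\sigma',b') = (\sigma\sigma',\ \tau^{\omega(\sigma')}(b)\,b').
\]
This is associative because $\omega$ is a functor, and the factorisation property is inherited from
$\Sigma$ and $B_3$. So $\Gamma$ and $\Lambda$ are $3$-graphs with the same skeleton. Their
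adjacency matrices are
\[
\begin{pmatrix} 1 & 2\\ 2 & 1\end{pmatrix}, \qquad
\begin{pmatrix} 3 & 0\\ 0 & 3\end{pmatrix}, \qquad
\begin{pmatrix} 3 & 0\\ 0 & 3\end{pmatrix}.
\]
Finally, put $\phi(f,b_3) = (-1)^{\omega(f)}$ for each edge $f$ of $\Sigma$, and $\phi = 1$ on all
other squares of $\Gamma$. The values of $\omega$ on the four edges of a square of $\Sigma$ sum to
zero, so $\phi$ is a cubical $2$-cocycle.

\begin{thm}\label{thm:example}
We have $C^*(\Lambda) \cong C^*_\phi(\Gamma)$, and the $K_0$-group of this algebra has an element
of order $4$. On the other hand, $K_0(C^*(\Gamma)) \cong (\ZZ/2\ZZ)^4$.
\end{thm}

We use the following facts from \cite[\S\S3--4]{Pimsner}. Let $A$ be a unital bootstrap algebra,
and let $Y$ be a full finitely generated projective Hilbert $A$-module with a unital injective left
action of $A$. The Cuntz--Pimsner algebra $\Oo_Y$ is the quotient in a semisplit extension whose
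other two terms are $KK$-equivalent to $A$, with the inclusion corresponding to $1 - [Y] \in
KK(A,A)$. In particular, the cokernel of $1 - [Y]$ on $K_0(A)$ embeds in $K_0(\Oo_Y)$. Since $KK$
is triangulated \cite{MN}, the class $1 - [Y]$ determines the bootstrap algebra $\Oo_Y$ up to
$KK$-equivalence, which we denote by $\sim$.

Let $\gamma_1,\dots,\gamma_n$ be automorphisms of $A$ with $\gamma_i^2 = \id$. Write
$\Oo(A;\gamma_1,\dots,\gamma_n)$ for $\Oo_Y$ when $Y = A^n$ with left action
$\operatorname{diag}(\gamma_i)$. This is the universal algebra generated by a unital copy of $A$
and isometries $T_i$ such that
\[
\textstyle\sum_i T_iT_i^* = 1 \qquad\text{and}\qquad T_i a = \gamma_i(a)T_i.
\]
The second relation says that the homomorphism $a \mapsto \sum_i T_i\gamma_i(a)T_i^*$ fixes $A$. So
it need only be checked on a set of generators whose span is invariant under the $\gamma_i$. When
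$n = 1$ we obtain $A \rtimes_{\gamma_1} \ZZ$.

\begin{lem}\label{lem:cancel}
If $2K_*(A) = 0$, then $\Oo(A;\gamma,\gamma,\gamma') \sim \Oo(A;\gamma')$.
\end{lem}
\begin{proof}
The universal coefficient sequence splits, so $2KK(A,A) = 0$. Hence $1 - 2[\gamma] - [\gamma'] = 1
- [\gamma']$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $A = C^*(L)$ and $B = C^*(\Sigma)$. We write $\alpha$ for the induced automorphism of $A$, and
$\beta$ for the automorphism $s_\lambda \mapsto (-1)^{\omega(\lambda)}s_\lambda$ of $A$ or of $B$.

Summing the generators for the loops $b_i$ over the two vertices, we see that $C^*(\Lambda)$ is the
universal algebra generated by $B$ and isometries $S_{b_i}$ which commute with $p_u$ and $p_v$ and
satisfy
\[
\textstyle\sum_i S_{b_i}S_{b_i}^* = 1 \qquad\text{and}\qquad
S_{b_i}s_f = s_f S_{\tau^{\omega(f)}(b_i)} \quad\text{for all edges $f$ of $\Sigma$.}
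\]
Make the unitary change of variables
\[
T_1 = S_{b_1}, \qquad T_2 = (S_{b_2} + S_{b_3})/\sqrt2, \qquad T_3 = (S_{b_2} - S_{b_3})/\sqrt2.
\]
The commutation relations become $T_is_f = s_fT_i$ for $i = 1,2$, and $T_3s_f =
(-1)^{\omega(f)}s_fT_3$. Hence
\[
C^*(\Lambda) \cong C^*_\phi(\Gamma) \cong \Oo(B;\id,\id,\beta).
\]
In the same way, $C^*(\Gamma) \cong \Oo(B;\id,\id,\id)$ and $B \cong \Oo(A;\alpha,\alpha,\alpha)$.

We have $K_1(A) = 0$, and $K_0(A) \cong (\ZZ/2\ZZ)^2$ is generated by $[p_u]$ and $[p_v]$, which
are fixed by $\alpha$ and $\beta$. By the Pimsner--Voiculescu sequence, both $K$-groups of
$\Oo(A;\alpha)$ and of $C := \Oo(A;\beta)$ are $(\ZZ/2\ZZ)^2$. Lemma~\ref{lem:cancel} gives $B \sim
\Oo(A;\alpha)$, so $2K_*(B) = 0$. Two more applications give
\[
C^*(\Gamma) \sim B \otimes C(\TT) \qquad\text{and}\qquad C^*(\Lambda) \sim \Oo(B;\beta).
\]
Thus $K_0(C^*(\Gamma)) \cong (\ZZ/2\ZZ)^4$, and the Pimsner--Voiculescu sequence shows that
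$4K_0(C^*(\Lambda)) = 0$. It remains to prove that $2K_0(C^*(\Lambda)) \ne 0$.

Let $z = p_u - p_v$, and let $V \in C$ be the unitary implementing $\beta$. By \eqref{eq:omega},
$\alpha\beta = \operatorname{Ad}z \circ \beta\alpha$ on $A$. So $\alpha$ extends to an involutive
automorphism $\tilde\alpha$ of $C$ with $\tilde\alpha(V) = zV$. Each of the three isometries $T$ in
$B = \Oo(A;\alpha,\alpha,\alpha)$ satisfies $\beta(T) = zT$, and the relation $VT = zTV$ is
equivalent to $TV = \tilde\alpha(V)T$. Comparing presentations and using Lemma~\ref{lem:cancel}
again, we obtain
\[
\Oo(B;\beta) \cong \Oo(C;\tilde\alpha,\tilde\alpha,\tilde\alpha) \sim \Oo(C;\tilde\alpha) =: D.
\]
The algebra $D$ is the universal algebra generated by $A$ and unitaries $U$ and $V$ which commute
with $p_u$ and $p_v$ and satisfy
\begin{equation}\label{eq:D}
UV = zVU, \qquad Us_e = s_{\alpha(e)}U, \qquad Vs_e = (-1)^{\omega(e)}s_eV \qquad (e \in L^1).
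\end{equation}

Let $R = R_u \oplus R_v$, where $R_u = C(\TT^2)$ and $R_v$ is the universal algebra generated by
two anticommuting unitaries. Then $R$ is universal for the relations among $p_u,p_v,U$ and $V$. Let
$Y = \bigoplus_{e \in L^1} s_eR_{s(e)}$, where the $s_e$ are formal symbols. Let $p_u$ and $p_v$
act on the left according to $r(e)$, and let $U$ and $V$ act by the last two formulas in
\eqref{eq:D}. By \eqref{eq:omega} these operators satisfy $UV = zVU$, so they define a left action
of $R$. The loops contribute a copy of the identity correspondence $R$, so the action is injective
and $Y$ is full. The algebras $\Oo_Y$ and $D$ have the same presentation. The two parallel pairs
contribute the correspondences of unital homomorphisms $\psi : R_u \to M_2(R_v)$ and $\psi' : R_v
\to M_2(R_u)$. So $K_0(D)$ contains the cokernel of
\[
1 - [Y] : (x_u,x_v) \mapsto -(\psi'_*(x_v),\psi_*(x_u)),
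\]
and in particular it contains $K_0(R_v)/\psi_*K_0(R_u)$.

Let $\pi : R_v \to M_2(\CC)$ be the representation with $\pi(U) = \big(\begin{smallmatrix} 0&1\\1&0
\end{smallmatrix}\big)$ and $\pi(V) = \big(\begin{smallmatrix} 1&0\\0&-1\end{smallmatrix}\big)$.
Composing $\psi$ with $\pi$ gives a unital homomorphism $C(\TT^2) \to M_4(\CC)$. This is a sum of
four point evaluations, and $\TT^2$ is connected, so $\pi_*\psi_*K_0(R_u) \subseteq 4\ZZ$. We claim
that $\pi_* : K_0(R_v) \to \ZZ$ is surjective. The elements
\[
h_1 = U + U^*, \qquad h_2 = V + V^*, \qquad h_3 = i(U - U^*)(V - V^*)
\]
of $R_v$ are self-adjoint and anticommute in pairs. So $h = h_1 + h_2 + h_3$ satisfies
\[
h^2 = h_1^2 + h_2^2 + (4 - h_1^2)(4 - h_2^2).
\]
Since $h_1^2$ and $h_2^2$ are central with spectrum in $[0,4]$, it follows that $h$ is invertible.
As $\pi(h)$ has trace zero, the positive spectral projection of $h$ is sent by $\pi$ to a
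projection of rank one. This proves the claim. Hence $K_0(R_v)/\psi_*K_0(R_u)$ maps onto
$\ZZ/4\ZZ$, and $2K_0(D) \ne 0$. Since $C^*(\Lambda) \sim D$, the proof is complete.
\end{proof}

The HK conjecture predicts that $K_j(C^*_r(\Gg)) \cong \bigoplus_n H_{2n+j}(\Gg)$ for every minimal
effective \'etale groupoid $\Gg$ whose unit space is a Cantor set \cite{Matui}.

\begin{cor}\label{cor:HK}
The algebras $C^*(\Lambda)$ and $C^*(\Gamma)$ are simple, and the path groupoid $\Gg_\Lambda$ is a
counterexample to the HK conjecture.
\end{cor}
\begin{proof}
Both $3$-graphs are strongly connected, and hence cofinal. Identifying the parallel edges of $L$,
and identifying $b_2$ with $b_3$, gives a $3$-graph morphism from each of them onto $(L/\alpha)
\times B_3 \times B_2$. This morphism is bijective on vertices and every path lifts, so every
infinite path lifts. In each of the three factors, every vertex is the range of an infinite path
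which is not eventually periodic. A lift of a product of three such paths is aperiodic. By
\cite[Propositions 4.5 and~4.8]{KP}, both path groupoids are effective and minimal, and both
algebras are simple. The unit spaces are Cantor sets because the skeleton is finite and each vertex
receives three edges of each colour.

By \cite[Proposition~7.6]{FKPS}, $H_*(\Gg_\Lambda)$ is the homology of the Koszul complex of the
commuting maps $1 - M_i^t$ on $\ZZ\Lambda^0$, where the $M_i$ are the adjacency matrices. Each of
these maps acts as zero on Koszul homology, and $1 - M_2^t = -2$. So $2H_*(\Gg_\Lambda) = 0$. But
$C^*_r(\Gg_\Lambda) \cong C^*(\Lambda)$, whose $K_0$-group has an element of order $4$.
\end{proof}

\begin{rmk}
Rank $3$ is the least possible for each of these phenomena. For row-finite $k$-graphs with no
sources and $k \le 2$, the skeleton determines the $K$-theory \cite{Evans} and the HK conjecture
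holds \cite{FKPS}. Also $H^3(\Lambda,\ZZ) = 0$ in that case, so every cocycle is the exponential of
a real one, and twisting does not change $K$-theory \cite[Theorem~5.4]{KPS-K}. Our examples have
two vertices, so they do not decide the single-vertex conjecture of Barlak, Omland and Stammeier
\cite[Conjecture~5.11]{BOS}.
\end{rmk}

\end{document}
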